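# Diffractive resonances of an open billiard at the edge of stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that diffraction at the tips of a circular reflector facing a wall supports long-lived resonances of the Helmholtz equation. We compute them through the transition from stable to unstable ray dynamics, where the sum over orbits diverges. Near the transition, the narrow resonances correspond one to one with the eigenvalues of a Mathieu operator with Dirichlet conditions at the tips. The correspondence includes error bounds, widths, currents and line strengths, and makes no paraxial or single-diffraction approximation. On the unstable side it yields resonances fixed by the zeros of the Airy function, whose lifetimes exceed the Lyapunov time by an arbitrarily large factor.

## I. Introduction

We study the resonator formed by a straight wall and an arc of radius $R$ at distance $D$, fed through a point contact in the wall. Its ray dynamics is stable for $D<R$ and unstable for $D>R$. On the unstable side, Hersch, Haggerty and Heller [1] measured resonances that specular orbits cannot explain. They reproduced them by numerically summing closed orbits that diffract once off a tip of the arc. That sum has no error estimate, and it diverges as $D\to R$. At this point they also saw a strong avoided crossing, which they attributed to diffraction but did not calculate.

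The physical ideas needed there have formal precedents. Vainshtein [2] showed that a wave near cutoff is almost totally reflected by an open end, and built a theory of plane and curved mirrors on this fact. Bogomolny and Schmit [3] found the same effective Dirichlet condition in polygons. Prange, Narevich and Zaitsev [4] derived the angular potential $2k^2(D-R)R|\cos\theta|$, with its triangular wells, for the *closed*, nearly circular stadium. Unstable laser cavities have been treated by asymptotic edge-wave and waveguide methods [5], and finite circular mirrors have recently been treated by a boundary-integral matrix method [6]. The rigorous results on diffractive resonances known to us [7] concern corners and cones, and give widths that grow like $\log k$.

What is new here is a theorem for the exact wave equation of the open resonator, uniform across $D=R$. It shows that the diffractive resonances exist, locates them, bounds their widths from both sides, and excludes any other narrow resonance nearby. It holds in a window $|D-R|\le cR\,(kR)^{-3/2}$. This window is asymptotically much wider than the avoided crossing, but it does not reach fixed $D>R$.

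Section II defines the problem and Sec. III states the results. Section IV reduces the wave equation to an ordinary differential equation along the reflector, and Sec. V derives its boundary condition. The proof is completed in Sec. VI. Section VII treats the avoided crossing and Sec. VIII concludes. Three calculations are placed in appendices.

## II. The resonator

Set $R=1$ and $x_0=D-R$. The wall is the line $x=0$. The reflector, of opening angle $\alpha<\pi$, is
$$\mathbf r(\theta)=(x_0+\cos\theta,\ \sin\theta),\qquad \theta\in I=(-a,a),\qquad a=\alpha/2 .$$
The field vanishes on both. The Green function of the wall alone is
$$G(\mathbf r,\mathbf r')=\tfrac i4\left[H_0(k|\mathbf r-\mathbf r'|)-H_0(k|\mathbf r-\mathbf r'^*|)\right],\tag{1}$$
where $H_\nu=J_\nu+iY_\nu$ and the star denotes the mirror image. For a large integer $N$, define
$$\kappa^2=\pi^2\left(N+\tfrac14\right)^2+\tfrac14,\qquad z=\kappa^2-k^2,\qquad b=\kappa^2x_0 .\tag{2}$$

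A current $\phi$ on the reflector produces there a field proportional to
$$(\mathcal A\phi)(\theta)=2\kappa^2\int_I G(\mathbf r(\theta),\mathbf r(\theta'))\,\phi(\theta')\,d\theta' .\tag{3}$$
The operator $\mathcal A:\tilde H^{-1/2}(I)\to H^{1/2}(I)$ is Fredholm of index zero [8]. The resonances are the values of $k$ at which it has a kernel. They have $\operatorname{Im}k<0$, so $\operatorname{Im}z>0$. We consider only even currents, since only these couple to the contact.

We write $\langle f,g\rangle=\int_I fg$, without conjugation, and $\|\cdot\|$ for the norm of $L^2(I)$. Expand $\phi=\sum\phi_\nu e_\nu$ on $(-\pi/2,\pi/2)$, with $e_\nu=(2/\pi)^{1/2}\cos\nu\theta$ and $\nu=1,3,5,\dots$, and put $\phi_{-\nu}=\phi_\nu$. The series extends $\phi$ antiperiodically, and the extension vanishes on the gap $(a,\pi-a)$. Currents are singular at the tips, so we measure them by
$$\|\phi\|_*^2=\sum_{\nu>0}\frac{|\phi_\nu|^2}{1+\nu/\kappa}.\tag{4}$$
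For currents supported on the reflector, this is equivalent, uniformly in $\kappa$, to the same norm built from the Fourier transform on the line.

As in [1], the contact is a weak dipole source at the origin. The transmission relative to that of the bare wall is $T/T_0=1+\operatorname{Im}\Sigma$, where
$$\Sigma(k)=-\frac{8\kappa^2}{k^2}\langle\mathcal A^{-1}g,g\rangle,\qquad g(\theta)=\frac{ik}{2}H_1(k|\mathbf r|)\,\frac{x_0+\cos\theta}{|\mathbf r|}.\tag{5}$$
Here $g$ is the dipole field on the reflector, and we have used $\operatorname{Im}\partial_x\partial_{x'}G(0,0)=k^2/4$.

Wide reflectors also trap rays that never visit the contact. For $\alpha>90^\circ$, one such periodic orbit leaves the wall perpendicularly and is reflected at $\theta=\pm45^\circ$. We keep these orbits off resonance by fixing $\delta\in(0,\frac12)$ and requiring
$$\operatorname{dist}\!\left(n(4N+1)\sin\frac{\pi p}{2n},\ \mathbb Z\right)\ge\delta\tag{6}$$
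for all coprime $0<p<n\le n_0=\lfloor\pi/(\pi-\alpha)\rfloor$.

For $\alpha<90^\circ$ there is no condition. For the angles used in [1], it reads $\operatorname{dist}(\sqrt2(4N+1),\mathbb Z)\ge\delta$. The sine in (6) is irrational unless $p/n=1/3$, and then the distance is $\frac12$. By equidistribution, (6) therefore excludes only a fraction $O(\delta)$ of the integers $N$.

## III. Results

Consider the Mathieu operator
$$\mathcal M=-\frac{d^2}{d\theta^2}+q(\theta),\qquad q=2b\cos\theta,\tag{7}$$
acting on even functions on $I$ that vanish at $\pm a$. Let $\mu_0<\mu_1<\cdots$ be its eigenvalues and $\psi_j$ its real normalized eigenfunctions.

**Theorem.** *There are positive constants $\rho,c,C$, depending only on $\alpha$ and $\delta$, such that the following holds for every $N\ge C$ obeying (6) and every $|b|\le c\sqrt\kappa$.*

*(a) If $|\mu_j|\le c\sqrt\kappa$, the disc $|z-\mu_j|\le\rho$ contains exactly one resonance $z_j$, and it is simple. Put $s=(1+|b|+|\mu_j|)/\sqrt\kappa$ and $\gamma_j=\psi_j'(a)^2/\sqrt\kappa$. Then $\gamma_j\le Cs$ and*
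$$|z_j-\mu_j|\le C(\gamma_j+s^2),\qquad \operatorname{Im}z_j\ge \gamma_j/C-Cs^2 .\tag{8}$$

*(b) There are no other resonances with $|z|\le\frac12c\sqrt\kappa$ and $|\operatorname{Im}z|\le\rho$.*

*(c) The resonant current can be normalized so that $\|\phi-\psi_j\|_*\le C\sqrt s$. The residue of $\Sigma$ at $k_j=(\kappa^2-z_j)^{1/2}$ is*
$$-\frac2\pi\left(\langle\psi_j,\cos\theta\rangle+O(\sqrt s)\right)^2\left(1+O(s^{1/4})\right).\tag{9}$$

Thus each pole contributes a Lorentzian of area close to $2\langle\psi_j,\cos\theta\rangle^2$ to $T/T_0$, also at $D=R$.

For $b>0$ the potential $q$ has its maximum on the axis, which expresses the instability of the horizontal orbit. Rays slide outward and escape. Waves are turned back at the tips, and they collect there.

**Corollary.** *Let $N\to\infty$ subject to (6), with $\kappa^{-2}\ll x_0\ll\kappa^{-3/2}$. Let $-u_0>-u_1>\cdots$ be the zeros of $\operatorname{Ai}$. For each fixed $j$,*
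$$\operatorname{Re}k_j^2=\kappa^2-2b\cos a-u_j(2b\sin a)^{2/3}+O(b^{1/3}),\qquad |\operatorname{Im}k_j|\asymp x_0\sqrt\kappa .\tag{10}$$
*The current is concentrated within an angle of order $b^{-1/3}$ of the tips. The number of resonances of the theorem that lie below the barrier, $\operatorname{Re}z_j<2b$, is asymptotic to $\frac4\pi\left(1-\cos\frac\alpha4\right)\sqrt b$.*

*Proof.* Put $\theta=a-(2b\sin a)^{-1/3}y$. Then
$$\mathcal M=2b\cos a+(2b\sin a)^{2/3}(-\partial_y^2+y)+O(b^{1/3}y^2).$$
The standard localization at the bottom of a well gives $\mu_j$ with error $O(b^{1/3})$, and shows that $\psi_j$ decays exponentially in $y$. Integrating $[\psi_j'^2+(\mu_j-q)\psi_j^2]'=-q'\psi_j^2$ over $(0,a)$ gives $\psi_j'(a)^2\sim b\sin a$. Hence $\gamma_j\asymp s\asymp b/\sqrt\kappa\to0$, and (8) gives (10). The count is Weyl's formula $\pi^{-1}\int_0^a(2b-q)^{1/2}d\theta$. ∎

The first two terms of (10) quantize the path from the contact to a tip, whose length is $1+x_0\cos a+O(x_0^2)$. The Airy term contains the effect of repeated diffraction.

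The horizontal orbit has Lyapunov exponent close to $2\sqrt{x_0}$ per round trip [1], which corresponds to $|\operatorname{Im}k|\approx\sqrt{x_0}/2$. The widths in (10) are smaller than this by a factor of order $\sqrt{\kappa x_0}\to0$.

## IV. The wave equation along the reflector

From now on $|\operatorname{Im}z|\le1$, $B=1+|b|+|z|$ and $s=B/\sqrt\kappa\le1$. For $z$ near $\mu_j$, this $s$ is comparable to the one in the theorem. Note that $s\ge\kappa^{-1/2}$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $\alpha$ and $\delta$, and $\kappa$ is large.

### A. The concentric case

Let $\mathcal A_0$ denote $\mathcal A$ at $z=b=0$. By the addition theorem, it multiplies $\phi_\nu$ by
$$\sigma_\nu=i\pi\kappa^2J_\nu(\kappa)H_\nu(\kappa),\qquad \operatorname{Im}\sigma_\nu=\pi\kappa^2J_\nu(\kappa)^2 .$$

We use the following consequences of the expansions of Hankel, Debye and Olver [9]. With $\omega_\nu=(|\nu^2-\kappa^2|+\kappa^{4/3})^{1/2}$,
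$$|\sigma_\nu|\lesssim\frac{\kappa^2}{\omega_\nu},\qquad |H_\nu(\kappa)|^2\lesssim\frac1{\omega_\nu}\ \ (\nu\le\kappa+1),\qquad \operatorname{Re}\sigma_\nu\gtrsim\frac{\kappa^2}{\omega_\nu}\ \ (\nu>\kappa),\tag{11}$$
$$|\partial_k(J_\nu H_\nu)(k)|\lesssim(\kappa+\nu)^{-1}\qquad(|k-\kappa|\le1).\tag{12}$$
For $\nu=\kappa\cos\beta$, with $\beta\le\pi/2$ bounded away from zero,
$$H_\nu(\kappa)=\left(\frac{2}{\pi\kappa\sin\beta}\right)^{1/2}e^{i\vartheta}\left(1+O(\kappa^{-2})\right),\qquad \vartheta=\kappa\sin\beta-\nu\beta-\frac\pi4-\frac{3+5\cot^2\beta}{24\kappa\sin\beta}.\tag{13}$$

Put $t=\nu/\sqrt\kappa$ and $E_\nu=\sigma_\nu/\nu^2$. For $\nu\le\kappa/2$, the choice (2) of $\kappa$ gives
$$\vartheta=N\pi-\nu\pi/2+t^2/2+O(t^4/\kappa+\kappa^{-2}).$$
For odd $\nu$ in this range, $\sigma_\nu=i\kappa(1-e^{it^2})+O(t^4+\kappa^{-1})$. Together with (11), we obtain for all odd $\nu>0$
$$|E_\nu-1|\lesssim\min(1,t^2),\qquad |E_\nu|\lesssim(1+\nu/\kappa)^{-1},\tag{14}$$
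$$|\sin(t^2/2)|\lesssim(\operatorname{Im}\sigma_\nu/\kappa)^{1/2}+(1+t^4)/\kappa .\tag{15}$$
The last bound is trivial for $\nu>\kappa/2$.

### B. The reduced equation

To each current we attach a smoothed current $w$, a radiated flux $F$, and an error parameter $Q$:
$$w=\sum_{\nu>0}E_\nu\phi_\nu e_\nu,\qquad F=\sum_{\nu>0}\operatorname{Im}\sigma_\nu|\phi_\nu|^2,\qquad Q^2=|\langle\mathcal A\phi,\bar\phi\rangle|+(|\operatorname{Im}z|+s^2)\|\phi\|_*^2 .\tag{16}$$
By (11), $w\in H^{5/2}$. By construction, $\mathcal A_0\phi=-w''$ exactly.

**Lemma 1.** *For all even currents,*
$$|\langle(\mathcal A-\mathcal A_0)\phi,\chi\rangle|\lesssim B\|\phi\|_*\|\chi\|_*,\qquad F\lesssim Q^2 .\tag{17}$$
*On $I$ we have $\mathcal A\phi=-w''+(q-z)w+r$, where for every even $\chi\in H^2(I)$*
$$|\langle r,\chi\rangle|\lesssim\|\phi\|_*\left(B[\chi]+s^2\|\chi\|\right),\qquad [\chi]=\kappa^{-1/4}|\chi(a)|+\kappa^{-3/4}|\chi'(a)|+\kappa^{-1}\|\chi\|_{H^2}.\tag{18}$$

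The proof is in Appendix A. It remains to find the boundary condition on $w$, and to show that $w$ represents $\phi$ faithfully.

## V. Diffraction at the tips

### A. Fast waves

Let $\phi_{\rm m}$ and $\phi_{\rm h}$ be the parts of $\phi$ with $\sqrt\kappa\le\nu\le\kappa$ and with $\nu>\kappa$. Some components of $\phi_{\rm m}$ hardly radiate, because $J_\nu(\kappa)$ nearly vanishes. A current that is zero in the gap cannot be built from these components alone. Appendix B proves this in the form
$$\|\phi_{\rm m}\|_*\lesssim\sqrt F+\|\phi_{\rm h}\|_*+\kappa^{-1}\|\phi\|_* .\tag{19}$$

**Lemma 2.** $\|\phi_{\rm m}\|_*+\|\phi_{\rm h}\|_*+\|\phi-w\|_*\lesssim Q$.

*Proof.* Take the real part of $\langle\mathcal A_0\phi,\bar\phi\rangle$. By (11) and (17),
$$\kappa\|\phi_{\rm h}\|_*^2\lesssim Q^2+B\|\phi\|_*^2+\sum_{\nu\le\kappa}|\sigma_\nu||\phi_\nu|^2 .$$
Since $|\sigma_\nu|=\sqrt\pi\,\kappa|H_\nu|(\operatorname{Im}\sigma_\nu)^{1/2}$, the last sum is $\lesssim\sqrt F\,(\kappa^{1/2}\|\phi\|_*+\kappa^{2/3}\|\phi_{\rm m}\|_*)$. Using $B/\kappa\le s^2$ and $\kappa^{-1/2}\|\phi\|_*\le Q$, we obtain
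$$\|\phi_{\rm h}\|_*^2\lesssim Q^2+\kappa^{-1/3}Q\|\phi_{\rm m}\|_* .$$
With (19), this bounds $\phi_{\rm m}$ and $\phi_{\rm h}$.

For $t\le1$, (14) and (15) give $\sum|1-E_\nu|^2|\phi_\nu|^2\lesssim F/\kappa+\kappa^{-2}\|\phi\|_*^2$. For $t>1$, $E_\nu$ is bounded. This bounds $\phi-w$. ∎

### B. The boundary condition

We compare $w$ with an average of $\phi$ over points beyond the tip, where $\phi=0$. The averaging kernel plays the part of the Wiener–Hopf factor in [2]. Appendix C constructs a function
$$m(t)=\int_1^\infty h(\tau)e^{it\tau}d\tau,\qquad |h|+|h'|\lesssim\tau^{-3},\tag{20}$$
where $h$ is $C^1$ on the line and vanishes for $\tau\le1$. It satisfies $m=1+O(t^2)$ near $t=0$, and $|m(t)|\lesssim|t|^{-7}|\sin(t^2/2)|$ for real $|t|\ge1$.

**Lemma 3.** *For $a-\kappa^{-1/2}\le\theta\le\pi/2$ we have $|w(\theta)|\lesssim\kappa^{-1/4}Q$. Consequently $\|\phi-w1_I\|_*\lesssim Q$. If $\mathcal A\phi=0$, then also $|w'(a)|\lesssim\kappa^{1/4}Q$.*

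*Proof.* Sums in this proof run over odd $\nu$ of both signs, with $E_{-\nu}=E_\nu$. Put
$$\tilde w(\theta)=(2\pi)^{-1/2}\sum m(t)\phi_\nu e^{i\nu\theta}=\int_1^\infty h(\tau)\,\phi(\theta+\tau/\sqrt\kappa)\,d\tau .$$
The argument of $\phi$ is at least $a$. The integrand therefore vanishes until that argument reaches $\pi-a$, which requires $\tau\ge(\pi/2-a)\sqrt\kappa$. The decay of $h$ and $h'$ gives $|\tilde w|\lesssim\kappa^{-1}\|\phi\|_*$.

We estimate $w-\tilde w$ in three parts, each by the Cauchy–Schwarz inequality.

1. The terms $E_\nu-m$ with $|t|\le1$, and the terms $m$ with $|t|>1$, are $\lesssim(1+|t|)^{-7}|\sin(t^2/2)|$. By (15) they contribute $\lesssim\kappa^{-1/4}\sqrt F+\kappa^{-3/4}\|\phi\|_*$.
2. The terms $E_\nu$ with $\sqrt\kappa<|\nu|\le\kappa$ contribute $\lesssim\sqrt F\,\left(\sum\kappa^2|H_\nu|^2\nu^{-4}\right)^{1/2}\lesssim\kappa^{-1/4}\sqrt F$.
3. The terms $E_\nu$ with $|\nu|>\kappa$ contribute $\lesssim\|\phi_{\rm h}\|_*\left(\sum\kappa^3\omega_\nu^{-2}|\nu|^{-3}\right)^{1/2}\lesssim(\kappa^{-1}\log\kappa)^{1/2}Q$.

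Each part is $\lesssim\kappa^{-1/4}Q$. The second assertion now follows from Lemma 2.

If $\mathcal A\phi=0$, then (17) gives $\|w''\|\lesssim B\|\phi\|_*$. Comparing $w(a)$ with $w(a-\kappa^{-1/2})$, we find $|w'(a)|\lesssim\kappa^{1/4}Q+\kappa^{-1/4}B\|\phi\|_*\lesssim\kappa^{1/4}Q$. ∎

## VI. The spectrum

### A. The Mathieu operator

For $\chi$ in the domain of $\mathcal M$, put $\|\chi\|_z=\|\chi\|+\|(\mathcal M-z)\chi\|$.

**Lemma 4.** *For every real $b$, the eigenvalues of $\mathcal M$ are more than $2/(\pi+1)$ apart. Moreover, $|\chi'(a)|\lesssim\sqrt B\,\|\chi\|_z$ and $\|\chi\|_{H^2}\lesssim B\|\chi\|_z$.*

*Proof.* Let $\mu$ be real, $f=(\mathcal M-\mu)\chi$, and $\xi=\theta$ or $\xi=\theta-a$. Integration by parts gives Rellich's identity
$$\operatorname{Re}\int_0^af(2\xi\bar\chi'+\bar\chi)=\left[\xi(q-\mu)|\chi|^2-\xi|\chi'|^2\right]_0^a+\int_0^a\left(2|\chi'|^2-\xi q'|\chi|^2\right).$$
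Take $\xi=\theta$ and $\mu=\operatorname{Re}z$, and use $\|\chi'\|^2\lesssim B\|\chi\|^2+\|f\|\|\chi\|$. This gives the bound on $\chi'(a)$. The $H^2$ bound follows from the equation.

Now let $\chi\ne0$ be a combination of two eigenfunctions, with eigenvalues $\mu$ and $\mu'$, so that $\|f\|\le|\mu-\mu'|\|\chi\|$. If $b\ge0$, arrange $\chi'(a)=0$ and take $\xi=\theta$. If $b<0$, arrange $\chi(0)=0$ and take $\xi=\theta-a$. In both cases the boundary term vanishes and $-\xi q'\ge0$. Hence
$$2\|\chi'\|^2\le|\mu-\mu'|\,\|\chi\|\left(2a\|\chi'\|+\|\chi\|\right).$$
Since $\|\chi\|\le(2a/\pi)\|\chi'\|$ and $a<\pi/2$, the gap bound follows. ∎

In particular $\gamma_j\lesssim s$.

For even $\chi\in H^2(I)$, Lemma 1 and Green's formula give
$$\langle\mathcal A\phi,\chi\rangle=\langle w,-\chi''+(q-z)\chi\rangle+2w(a)\chi'(a)-2w'(a)\chi(a)+\langle r,\chi\rangle .\tag{21}$$
Suppose that $\chi(a)=0$. By Lemmas 3 and 4, $|w(a)\chi'(a)|\lesssim\sqrt s\,Q\|\chi\|_z$ and $B[\chi]\lesssim s^{3/2}\|\chi\|_z$. Since $s\|\phi\|_*\le Q$,
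$$\langle\mathcal A\phi,\chi\rangle=\langle w,(\mathcal M-z)\chi\rangle+O\left(\sqrt s\,Q\|\chi\|_z\right).\tag{22}$$

Below we first choose $\rho\le1/5$ small, and then $c$, and hence $s$, small compared with $\rho$.

### B. Existence

Write $\mu=\mu_j$, $\psi=\psi_j$ and $d=|z-\mu|\le\rho$. We use the bordered, or Grushin, problem [10]
$$\mathcal A\phi=\lambda\psi,\qquad\langle\phi,\psi\rangle=\epsilon,\tag{23}$$
for the unknowns $\phi$ and $\lambda$, with $\epsilon=0$ or $1$.

Take any solution. Lemma 3 gives $\langle w,\psi\rangle=\epsilon+O(Q)$. Let $v=w-\langle w,\psi\rangle\psi$ on $I$, and let $\chi\perp\psi$ solve $(\mathcal M-z)\chi=\bar v$. By Lemma 4, $\|\chi\|_z\lesssim\|v\|$. Using this $\chi$ in (22), and then $\chi=\psi$, we obtain
$$\|v\|\lesssim\sqrt s\,Q,\qquad\|\phi-\epsilon\psi\|_*\lesssim Q,\qquad\lambda=\epsilon(\mu-z)+O\left((d+\sqrt s)Q\right).\tag{24}$$
Also $Q^2=\epsilon|\lambda|+(|\operatorname{Im}z|+s^2)\|\phi\|_*^2$.

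If $\epsilon=0$, then $\|\phi\|_*^2\lesssim(\rho+s^2)\|\phi\|_*^2$, so $\phi=0$ and $\lambda=0$. The problem has index zero, so it is uniquely solvable. For $\epsilon=1$, its solution $\phi(z),\lambda(z)$ is holomorphic in the disc, and the resonances are the zeros of $\lambda$.

For $\epsilon=1$, (24) gives $Q^2\lesssim d+(d+\sqrt s)Q+s^2$, and hence $Q^2\lesssim d+s$. Therefore
$$|\lambda(z)-(\mu-z)|\lesssim(d+\sqrt s)(d+s)^{1/2}.\tag{25}$$
On the circle $d=\rho$, the left side is thus less than $\rho$. By Rouché's theorem, $\lambda$ has exactly one zero $z_j$ in the disc, and it is simple. At that zero (25) forces $d\lesssim s$, so
$$Q^2\lesssim\operatorname{Im}z_j+s^2\lesssim s .\tag{26}$$

### C. Positions and widths

At $z=z_j$, take $\chi=\psi$ in (21). We have $|w(a)\psi'(a)|\lesssim\sqrt{\gamma_j}\,Q$ and $|\langle r,\psi\rangle|\lesssim s\sqrt{\gamma_j}+s^2$. Hence
$$d\lesssim\sqrt{\gamma_j}\,(d+s^2)^{1/2}+s^2,$$
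which is the first bound in (8).

For the second, take $\chi=\theta\psi'$. Then $\chi(a)=a\psi'(a)$, $\chi'(a)=\psi'(a)$, $\|\chi\|\lesssim\sqrt B$ and $\|\chi\|_{H^2}\lesssim B^{3/2}$. The function
$$f=-\chi''+(q-\mu)\chi=-2\psi''-\theta q'\psi$$
satisfies $\|f\|\lesssim B$ and, by Green's formula, $\langle\psi,f\rangle=2a\psi'(a)^2$. From (24) and (26),
$$\langle w,f\rangle=2a\psi'(a)^2\left(1+O(\sqrt s)\right)+O(Bs).$$
By (18) and Lemma 3, the other terms of (21) are $\lesssim\kappa^{1/4}Q|\psi'(a)|+Bs$. So $\psi'(a)^2\lesssim\kappa^{1/2}Q^2+Bs$. Dividing by $\sqrt\kappa$ and using (26) gives $\gamma_j\lesssim\operatorname{Im}z_j+s^2$. This proves (a).

### D. Absence of other resonances

Let $z$ be a resonance in the region of (b), with $\|\phi\|_*=1$. Then $Q^2=\operatorname{Im}z+s^2$ is small, and Lemma 3 gives $\|w\|\ge\frac12$.

Let $d\ge\operatorname{Im}z>0$ be the distance from $z$ to the spectrum of $\mathcal M$. Taking $\chi=(\mathcal M-z)^{-1}\bar w$ in (22) gives $d/(1+d)\lesssim\sqrt s\,Q$. Hence $d$ is small and $d\lesssim\sqrt s\,(d+s^2)^{1/2}$, so $d\lesssim s$. Thus $z$ lies in one of the discs of (a), which proves (b).

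### E. Line strengths

The bound on the current follows from (24) and (26).

Solve $\mathcal Au=g+\lambda_1\psi$ with $\langle u,\psi\rangle=0$. The solution is holomorphic in the disc. Since $\mathcal A$ is symmetric, pairing with $\phi(z)$ gives $\lambda_1=-\langle g,\phi\rangle$. Therefore
$$\langle\mathcal A^{-1}g,g\rangle=\langle u,g\rangle+\langle\phi,g\rangle^2/\lambda(z).$$
Cauchy's estimate on a circle of radius $\sqrt s$, applied to (25), gives $\lambda'(z_j)=-1+O(s^{1/4})$. Hankel's expansion gives
$$g=(-1)^N(\kappa/2\pi)^{1/2}\left(\cos\theta+O(B/\kappa)\right)$$
in $C^1$. With $dz/dk=-2k$, Eq. (5) yields (9). The theorem is proved. ∎

## VII. The avoided crossing

The theorem follows each resonance continuously through $D=R$. For $b\to-\infty$, the low eigenvalues are the oscillator levels $\mu_j\approx2b+(4j+1)\sqrt{|b|}$. These are the stable modes with $2j$ angular nodes. For $b\to+\infty$, they are the tip modes (10). The change takes place at $b$ of order one, that is, over a distance $|D-R|\sim1/(k^2R)$.

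By Lemma 4 the resonances never meet in the window of the theorem. The nodeless stable mode therefore continues into the diffractive mode nearest the tips. This accounts for the observation in [1] that a state on the axis splits into two lobes as the reflector is withdrawn.

At $D=R$ the eigenvalues are $\mu_j=[(2j+1)\pi/\alpha]^2$, so
$$\operatorname{Re}(k_0-k_1)=\frac4\kappa\left(\frac\pi\alpha\right)^2\left(1+O(\kappa^{-1/2})\right).\tag{27}$$
For the closed semicircle the corresponding splitting is $4/\kappa$. Diffraction thus enlarges the splitting by the factor $(\pi/\alpha)^2$. It does so by confining the wave to the angle $\alpha$ instead of $\pi$.

For the reflectors of [1], this factor lies between 2.4 and 2.9. A factor of about four was reported there, read from peak maxima at closest approach and at $kR\approx57$. That is a slightly different quantity, measured at moderate $kR$, so we claim agreement only in direction and rough size.

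## VIII. Conclusion

Diffractive resonances of the arc-and-wall resonator exist as poles of the exact scattering problem. Near the stability transition, a single Dirichlet problem for the Mathieu operator gives their frequencies, currents and line strengths, and the order of their widths. On the unstable side they outlive the classical escape time by an unbounded factor.

Three limitations remain. The theorem requires $|D-R|\le cR(kR)^{-3/2}$, and most of the measurements in [1] lie further out, where we prove nothing. We have not evaluated the constants. Finally, the widths in (10) are determined only up to a bounded factor.

## Appendix A: Displacement of the wall

We prove Lemma 1. The operator $\mathcal A(z,b)$ is holomorphic for $|z|,|b|\le\kappa$, and we claim that there
$$|\langle(\mathcal A-\mathcal A_0)\phi,\chi\rangle|\lesssim\kappa\|\phi\|_*\|\chi\|_* .\tag{A1}$$
For $b=0$ this follows from (12). Changing $b$ affects only the image term of the kernel, $-\frac i2\kappa^2H_0(k\ell)$, where
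$$\ell^2=(2x_0+\cos\theta+\cos\theta')^2+(\sin\theta-\sin\theta')^2 .$$
At $x_0=0$ we have $\ell=\ell_0=2\cos\frac{\theta+\theta'}2\ge2\cos a$. On the polydisc, $k\ell-\kappa\ell_0$ is bounded together with its angular derivatives. The image kernel is therefore $\kappa^{3/2}e^{i\kappa\ell_0}$ times an amplitude that is bounded in $C^\infty$ near $\bar I\times\bar I$.

Since $\partial_\theta\partial_{\theta'}\ell_0\neq0$, Hörmander's theorem [11] applies: a kernel $e^{i\kappa\ell_0}$ with a smooth, compactly supported amplitude has $L^2$ norm $O(\kappa^{-1/2})$. Each angular derivative costs a factor $\kappa$, so the same bound holds in the scaled Sobolev norms. This proves (A1).

By Cauchy's estimates, on half the polydisc the first derivatives of $\mathcal A$ in $(z,b)$ are $O(1)$ and the second derivatives are $O(1/\kappa)$, in the sense of (A1). This gives the first part of (17).

For the second part, let
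$$F(\tau)=\operatorname{Im}\langle\mathcal A(\tau\operatorname{Re}z,\tau b)\phi,\bar\phi\rangle,\qquad 0\le\tau\le2 .$$
For real $k$, the kernel $\operatorname{Im}G$ is positive semidefinite, so $F(2)\ge0$. Also $|F''|\lesssim s^2\|\phi\|_*^2$. The second difference then gives $F(0)\le2F(1)+O(s^2\|\phi\|_*^2)$. Finally $F(0)=F$, and $F(1)=\operatorname{Im}\langle\mathcal A\phi,\bar\phi\rangle+O(|\operatorname{Im}z|\,\|\phi\|_*^2)$. Hence $F\lesssim Q^2$.

For (18), Taylor's formula gives $\mathcal A-\mathcal A_0=z\,\partial_z\mathcal A+b\,\partial_b\mathcal A+O(s^2)$, with derivatives taken at $z=b=0$. Call a Fourier multiplier *small* if its symbol is
$$\lesssim\min\left(1,(1+p^2)/\kappa\right)(1+|p|/\kappa)^{-1/2}.$$
Two integrations by parts give
$$p^2|\widehat{\chi1_I}(p)|\le2|p\chi(a)|+2|\chi'(a)|+|\widehat{\chi''1_I}(p)| .$$
So a small multiplier $S$, on the line or in the basis $e_\nu$, obeys $|\langle S\phi,\chi\rangle|\lesssim\|\phi\|_*[\chi]$. The same holds with $\chi$ replaced by $\chi\cos\theta$ or, on the line, by $\chi\sin\theta$.

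*The $z$ derivative.* By the Wronskian, $\partial_z\mathcal A$ has the symbol $-1-i\pi\kappa J_\nu H_\nu'$. For $t\le1$ we have $|J_\nu|\lesssim\kappa^{-1/2}t^2$ and $|H'_\nu|\lesssim\kappa^{-1/2}$. For $t>1$ we use (12). With (14), the sum of this symbol and $E_\nu$ is small. Hence
$$|\langle\partial_z\mathcal A\phi+w,\chi\rangle|\lesssim\|\phi\|_*[\chi].$$

*The $b$ derivative.* At $x_0=0$ we have $\partial\ell/\partial x_0=2\cos\frac{\theta-\theta'}2$. On even functions we may replace $\theta'$ by $-\theta'$. The kernel of $\partial_b\mathcal A$ then becomes
$$K(\theta-\theta')\cos\tfrac{\theta+\theta'}2,\qquad K(\tau)=i\kappa H_1\left(2\kappa\cos\tfrac\tau2\right).$$
Cut $K$ off smoothly inside $(-\pi,\pi)$, leaving it unchanged near $[-\alpha,\alpha]$. With $K_c=K\cos\frac\tau2$ and $K_s=K\sin\frac\tau2$,
$$\langle\partial_b\mathcal A\phi,\chi\rangle=\langle\phi,\ K_c*(\chi\cos\theta)-K_s*(\chi\sin\theta)\rangle .$$
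By stationary phase, $\hat K_c$ and $\hat K_s$ are bounded, and they decay rapidly for $|p|\ge2\kappa$. For $|p|\le\sqrt\kappa$,
$$\hat K_c=2+O\left((1+p^2)/\kappa\right),\qquad \hat K_s=O\left((1+|p|)/\kappa\right).$$

Let $P$ be convolution with an even, smooth, compactly supported mollifier of width $\kappa^{-1/2}$. It is a multiplier both on the line and in the basis $e_\nu$. The symbols $\hat K_c-2\hat P$, $\hat K_s$ and $E_\nu-\hat P(\nu)$ are all small. Hence
$$|\langle\partial_b\mathcal A\phi-2w\cos\theta,\chi\rangle|\lesssim\|\phi\|_*[\chi],$$
which completes the proof of (18).

## Appendix B: Currents that do not radiate

We prove (19). For $n>n_0$, an interval of length $\pi/n$ centered at $\pi/2$ lies strictly inside the gap. Convolve the uniform probability density on it with a fixed smooth bump of unit mass. Choose the bump so narrow that the result $\eta$ is supported in the gap for every $n>n_0$.

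The coefficients $\eta_j=\int\eta\,e^{2ij\theta}d\theta$ satisfy $\eta_0=1$ and vanish at nonzero multiples of $n$. They obey $|\eta_j|\le\eta_j^*$, for a rapidly decreasing sequence that does not depend on $n$. Since $\phi$ vanishes in the gap,
$$\phi_\nu=-\sum_{j\ne0}\eta_j\,\phi_{\nu+2j}.\tag{B1}$$
Fix $L$ such that $\sum_{|j|>L}\eta_j^*\le\frac12$.

Call an odd $\nu\in[\sqrt\kappa,\kappa]$ *dark* if $\operatorname{Im}\sigma_\nu\le c_0^2$, where $c_0$ is a small constant. By (15), every dark $\nu$ exceeds $2\sqrt\kappa$.

**Claim.** *For each dark $\nu$ there is an $n>n_0$ that divides every $j$ with $|j|\le L$ for which $\nu+2j$ is dark.*

The constants in the proof of the claim do not depend on $c_0$. Let $\nu=\kappa\cos\beta$ and $\nu+2j$ both be dark, with $0<|j|\le L$. Iterating $J_{\nu+1}+J_{\nu-1}=(2\nu/\kappa)J_\nu$ gives
$$J_{\nu+2j}=\left(\frac{\sin2j\beta}{\sin\beta}+O(\kappa^{-1})\right)J_{\nu+1}+O(|J_\nu|).$$
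Both $J_\nu$ and $J_{\nu+2j}$ are $O(c_0/\kappa)$. The identity $J_{\nu+1}Y_\nu-J_\nu Y_{\nu+1}=2/(\pi\kappa)$ and (11) give $|J_{\nu+1}|\gtrsim1/(\kappa|H_\nu|)$. Thus
$$|\sin2j\beta/\sin\beta|\lesssim c_0|H_\nu|+\kappa^{-1}.$$
The right side tends to zero, so $\beta\ge\pi/(4L)$. Then $|H_\nu|\lesssim\kappa^{-1/2}$, and
$$|\beta-\beta_*|\lesssim c_0\kappa^{-1/2}+\kappa^{-1},\qquad\beta_*=\pi p/2n,$$
for a reduced fraction $0<p/n\le1$ with $n$ dividing $j$. Fractions with denominators at most $L$ are separated, so $p/n$ is the same for all such $j$.

It remains to show that $n>n_0$. If $n=1$, then $\nu\lesssim c_0\sqrt\kappa+1$, which is impossible for small $c_0$.

Suppose that $2\le n\le n_0$. Darkness and (13) give $\cos\vartheta=o(1)$. The function $\beta'\mapsto\kappa\sin\beta'-\nu\beta'$ is stationary at $\beta$, so
$$\kappa\sin\beta_*-\nu\beta_*-\tfrac\pi4\ \in\ \tfrac\pi2+\pi\mathbb Z+O(c_0^2)+o(1).$$
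Multiplying by $4n/\pi$ shows that $n(4N+1)\sin\beta_*$ is within $O(c_0^2)+o(1)$ of an integer. For small $c_0$ this contradicts (6). If $\nu$ has no dark neighbor, any $n>n_0$ will do. The claim is proved.

Now apply (B1) to each dark $\nu$ with its own $n$. Dark terms appear on the right only for $|j|>L$. By Young's inequality they contribute at most half the $\ell^2$ norm of the dark coefficients, and can be absorbed. The remaining terms are of three kinds.

- Indices in $[\sqrt\kappa,\kappa]$ that are not dark have $\ell^2$ norm at most $\sqrt F/c_0$.
- Indices above $\kappa$ contribute $\lesssim\|\phi_{\rm h}\|_*$, since the decay of $\eta_j^*$ absorbs the weight in (4).
- Indices below $\sqrt\kappa$, including negative ones, lie at distance at least $\sqrt\kappa$. They contribute $\lesssim\kappa^{-1}\|\phi\|_*$.

This proves (19).

## Appendix C: A one-sided average

With $\zeta=-t^2/2\pi$, define
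$$m(t)=e^{2it}\,\frac{1-10it}{(1-it)^8}\,f(t),\qquad f(t)=\frac{\exp\{\zeta\,[2\log(1-it)-\log2\pi-1]\}}{\Gamma(1+\zeta)} .$$
This is analytic for $\operatorname{Im}t>-1$. Near zero, $f=1+O(t^2)$, and hence $m=1+O(t^2)$.

For $\operatorname{Im}t\ge0$ and $|t|\ge2$,
$$f=S(\zeta)\exp[2\zeta\log(1+i/t)],\qquad S(\zeta)=\zeta^\zeta e^{-\zeta}/\Gamma(1+\zeta),$$
and the exponent equals $-it/\pi+O(1)$. For $|\arg\zeta|\le\pi/2$, Stirling's formula shows that $S$ is bounded. Otherwise write $\zeta=e^{\pm i\pi}y$. The reflection formula gives
$$S=\pm\frac1{2\pi i}\,y^{-y}e^{y}\,\Gamma(y)\left(1-e^{\mp2\pi iy}\right),\tag{C1}$$
which is again bounded.

So $e^{-it}m(t)=O(|t|^{-7})$ in the upper half plane, and the Fourier transform $h$ of $m$ is supported in $[1,\infty)$. For real $t$, the last factor of (C1) has modulus $2|\sin(t^2/2)|$. This gives the bound on $m$ stated after (20).

Formula (C1) continues to $\operatorname{Im}t\ge-1/|t|$, and $\operatorname{Im}y$ is bounded in this added strip. Cauchy's estimates then give $|m^{(l)}(t)|\lesssim(1+|t|)^{l-7}$ for real $t$ and $l\le3$. Three integrations by parts give $|h|+|h'|\lesssim\tau^{-3}$.
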